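\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\wH}{\widehat H}
\newcommand{\lm}{\underline{m}}
\newcommand{\um}{\overline{m}}

\begin{document}

\title[Dirichlet heat kernel estimates for $\Delta^{\alpha/2}+b\cdot\nabla$]
{A short proof of the Dirichlet heat kernel estimates for fractional
Laplacian with gradient perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and $1<\alpha<2$. Chen, Kim and Song proved sharp two-sided
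estimates, for all times, of the Dirichlet heat kernel of
$\Delta^{\alpha/2}+b\cdot\nabla$ in a bounded $C^{1,1}$ open set
$D\subset\R^d$, for drifts $b$ in a Kato class. We give a short proof of
their theorem, starting from the earlier results for $D=\R^d$ and for $b=0$.
Duhamel's formula in $D$ is obtained from the one in $\R^d$ by subtracting an
exit term in each space variable, and its integral term is controlled by one
pointwise inequality. The argument needs no stochastic calculus, dual process,
Green function or eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge2$ and an index $\alpha\in(1,2)$. Let $X$ be the
rotationally symmetric $\alpha$-stable process in $\R^d$, with generator
$\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$ and transition density $p(t,x,y)$.

\begin{defn}
A Borel function $f$ on $\R^d$ is in the Kato class $\mathbb K_{d,\alpha-1}$
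when
\[
M^\alpha_f(r):=\sup_{x\in\R^d}\int_{B(x,r)}\frac{|f(z)|}{|x-z|^{d+1-\alpha}}\,dz
\longrightarrow0\qquad\text{as }r\downarrow0 .
\]
\end{defn}

We fix $b:\R^d\to\R^d$ with $|b|\in\mathbb K_{d,\alpha-1}$, and write
$\sL^b=\Delta^{\alpha/2}+b\cdot\nabla$ and $M=M^\alpha_{|b|}$. Listing $M$
among the parameters of a constant means that the same constant serves for
every drift $\tilde b$ with $M^\alpha_{|\tilde b|}\le M$. For functions $F,G$
on $(0,\infty)\times\R^d\times\R^d$ put
\[
(F*G)(t,x,y):=\int_0^t\!\int_{\R^d}F(s,x,z)\,G(t-s,z,y)\,dz\,ds .
\]
Let $q(t,x,y):=b(x)\cdot\nabla_xp(t,x,y)$, $p^b_0:=p$ and
$p^b_k:=p^b_{k-1}*q$. The fundamental solution of $\sL^b$ in $\R^d$ was
constructed from these kernels by Bogdan and Jakubowski.

\begin{theorem}[\cite{BJ}]\label{T:BJ}
There are $T_0=T_0(d,\alpha,M)>0$ and a jointly continuous function $p^b$ on
$(0,\infty)\times\R^d\times\R^d$ such that $p^b=\sum_{k\ge0}p^b_k$ for
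$t\le T_0$, $p^b$ satisfies the Chapman--Kolmogorov equation, and
$\int p^b(t,x,y)\,dy=1$. For each $T>0$ there is $c=c(d,\alpha,T,M)$ with
\begin{equation}\label{e:BJ}
c^{-1}p\le p^b\le c\,p\qquad\text{on }(0,T]\times\R^d\times\R^d .
\end{equation}
\end{theorem}

The kernel $p^b$ is the transition density of a Feller process $X^b$; see
Section~\ref{S:sub}. Given an open set $D$, let
$\tau^b:=\inf\{t\ge0:X^b_t\notin D\}$. The Dirichlet heat kernel of $\sL^b$ in
$D$ is defined by Hunt's formula
\begin{equation}\label{e:Hunt}
p^b_D(t,x,y):=p^b(t,x,y)
-\E_x\bigl[p^b(t-\tau^b,X^b_{\tau^b},y);\,\tau^b<t\bigr],\qquad x,y\in\R^d .
\end{equation}
We denote by $\sL^b|_D$ the generator of the corresponding semigroup on
$L^2(D)$. When $b=0$ we write $\tau$ and $p_D$.

From now on $D$ is a bounded $C^{1,1}$ open set, not necessarily connected,
with characteristics $(R_0,\Lambda_0)$. This means that for each
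$z\in\partial D$, in suitable orthonormal coordinates centered at $z$, the set
$D\cap B(z,R_0)$ is the part of $B(z,R_0)$ above the graph of a function
$\psi:\R^{d-1}\to\R$ with $\psi(0)=0$ and $\nabla\psi(0)=0$, whose gradient is
bounded by $\Lambda_0$ and $\Lambda_0$-Lipschitz. Let
$\delta_D(x):=\operatorname{dist}(x,D^c)$ and
\[
f_D(t,x,y):=\Bigl(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\Bigr)
\Bigl(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\Bigr)
\Bigl(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Bigr).
\]
Our aim is a short proof of the following theorem of Chen, Kim and Song
\cite[Theorem~1.3]{CKS12}.

\begin{theorem}\label{T:main}
Let $T>0$.
\begin{enumerate}
\item[(i)] There is $c_1=c_1(d,\alpha,T,R_0,\Lambda_0,M)\ge1$ such that for
$0<t\le T$ and $x,y\in D$,
\[
c_1^{-1}f_D(t,x,y)\le p^b_D(t,x,y)\le c_1f_D(t,x,y).
\]
\item[(ii)] The number
$\lambda_0^{b,D}:=-\sup\operatorname{Re}\sigma(\sL^b|_D)$ is positive, and
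there is $c_2=c_2(d,\alpha,T,D,M)\ge1$ such that for $t\ge T$ and $x,y\in D$,
\[
c_2^{-1}\le
\frac{p^b_D(t,x,y)}
{e^{-t\lambda_0^{b,D}}\,\delta_D(x)^{\alpha/2}\,\delta_D(y)^{\alpha/2}}
\le c_2 .
\]
\end{enumerate}
\end{theorem}

The proof in \cite{CKS12} goes through the L\'evy system of $X^b$, Green
function estimates in small sets, a dual process and intrinsic
ultracontractivity. Its authors set aside the approach by Duhamel's formula
for want of a bound on $\nabla p_D$ near the boundary. Kim and Song \cite{KS}
extended (i) to unbounded sets and to drifts given by measures. Kulczycki and
Ryznar \cite{KR} later proved the missing gradient bound, and with it P.~Chen,
Song, Xie and Xie \cite{CSXX} gave a proof of (i) by Duhamel's formula. Theirs
is the simplest earlier proof known to us and the closest to ours. It also
covers $C^{1,\theta}$ sets with $\theta>\alpha/2$ and yields a bound on
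$\nabla p^b_D$, which we do not pursue.

As in \cite{CSXX}, we treat $p^b_D$ as a perturbation of $p_D$, and we take as
known Theorem~\ref{T:BJ} and the estimate of $p_D$ from \cite{CKS10}. The only
other results we quote are three standard properties of $X$, stated in
Section~\ref{S:sub}. The proof has four steps.

\begin{enumerate}
\item[(a)] \emph{The gradient of $p_D$.} Instead of quoting \cite{KR}, whose
theorem holds in every open set, we prove the case we need in a few lines by
differentiating Hunt's formula (Lemma~\ref{L:grad}). The splitting of time
used there appears, for balls, in \cite[Section~4]{KR}.

\item[(b)] \emph{Smallness of the perturbation.} One pointwise inequality
(Lemma~\ref{L:3P}), a boundary version of the 3P inequality of \cite{BJ},
replaces the case analysis of \cite[Lemmas~2.4, 2.5 and~3.1]{CSXX}.

\item[(c)] \emph{Duhamel's formula in $D$.} In \cite[Lemma~2.2]{CSXX} this is
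derived from the stochastic differential equation for $X^b$ \cite{CW}, using
It\^o's formula, mollification and an exhaustion of $D$. We obtain it from the
formula in $\R^d$ by Fubini's theorem, applying Hunt's formula for $X^b$ in the
variable $x$ and Hunt's formula for $X$ in the variable $y$
(Proposition~\ref{P:Duh}). The same device bounds the remainder when the
formula is iterated, so nothing has to be known in advance about the boundary
decay of $p^b_D$. This is the main simplification.

\item[(d)] \emph{Large times.} We deduce (ii) from (i) by comparing the
semigroup with a projection of rank one, in the manner of the
Collatz--Wielandt bounds for positive matrices.
\end{enumerate}

The letter $c$ stands for a positive constant that may vary from line to line,
and $f\asymp g$ means $c^{-1}g\le f\le cg$. We use $\wedge$ for minimum,
$\vee$ for maximum, and the abbreviations
\[
\rho_t(x):=\delta_D(x)\wedge t^{1/\alpha},\qquad
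h_t(x):=1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}
=\frac{\rho_t(x)^{\alpha/2}}{\sqrt t}.
\]

\section{Subprocesses of $X^b$ and $X$}\label{S:sub}

By continuity of $p^b$ and \eqref{e:BJ}, integration against $p^b(t,x,y)\,dy$
preserves the continuous functions vanishing at infinity. For such a function
$f$,
\[
\Bigl|\int p^b(t,x,y)f(y)\,dy-f(x)\Bigr|
\le c\int p(t,x,y)\,|f(y)-f(x)|\,dy\longrightarrow0
\]
uniformly in $x$ as $t\downarrow0$. So $p^b$ defines a Feller process $X^b$.
By right continuity $X^b_{\tau^b}\notin D$ on $\{\tau^b<\infty\}$, and by
\eqref{e:Hunt} $p^b_D(t,x,y)=0$ for $x\notin D$. The next lemma is routine and
includes the case $b=0$.

\begin{lemma}\label{L:basic}
We have $0\le p^b_D\le p^b$, and $p^b_D(t,x,y)=0$ for $y\notin\overline D$.
The function $p^b_D(t,x,\cdot)$ is a density of
$\PP_x(X^b_t\in\cdot\,,\ \tau^b>t)$, and for $0<s<t$,
\begin{equation}\label{e:CK}
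p^b_D(t,x,y)=\int_Dp^b_D(s,x,z)\,p^b_D(t-s,z,y)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The strong Markov property at $\tau^b$ and the Chapman--Kolmogorov equation
give
\begin{equation}\label{e:SM}
\E_x\bigl[p^b(t-s,X^b_s,y);\,\tau^b>s\bigr]
=p^b(t,x,y)-\E_x\bigl[p^b(t-\tau^b,X^b_{\tau^b},y);\,\tau^b\le s\bigr].
\end{equation}
As $s\uparrow t$ the right side decreases to $p^b_D(t,x,y)$, so
$0\le p^b_D\le p^b$. If $y\notin\overline D$, then by \eqref{e:BJ} and
\eqref{e:p} below the left side is at most
$c(t-s)\operatorname{dist}(y,D)^{-d-\alpha}$, which tends to $0$.

Integrating \eqref{e:Hunt} in $y$ shows that $p^b_D(t,x,\cdot)$ is a density
of $\PP_x(X^b_t\in\cdot\,,\ \tau^b\ge t)$. A Feller process almost surely does
not jump at the fixed time $t$, so
$\PP_x(\tau^b=t)\le\PP_x(X^b_t\in\partial D)=0$. Finally, the Markov property
at time $s$ gives
\[
\E_x\bigl[(p^b-p^b_D)(t-s,X^b_s,y);\,\tau^b>s\bigr]
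=\E_x\bigl[p^b(t-\tau^b,X^b_{\tau^b},y);\,s<\tau^b<t\bigr],
\]
and subtracting this from \eqref{e:SM} yields \eqref{e:CK}.
\end{proof}

We now state the facts about the process $X$ that will be used. First, by
\cite{BG} and \cite[Lemma~5]{BJ}, with constants depending only on $d$ and
$\alpha$,
\begin{equation}\label{e:p}
p(t,x,y)\asymp\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}},\qquad
|\nabla_xp(t,x,y)|\le\frac{c\,p(t,x,y)}{t^{1/\alpha}+|x-y|}.
\end{equation}
The next two hold because $D$ satisfies the exterior cone condition; see
\cite[Section~2]{BGR} and \cite[Lemma~6]{B}, respectively:
\begin{align}
p_D(t,x,y)&=p_D(t,y,x), && x,y\in\R^d,\label{e:sym}\\
\PP_y(X_\tau\in\partial D)&=0, && y\in D.\label{e:creep}
\end{align}
Finally, by \cite[Theorem~1.1(i)]{CKS10} (see also \cite{BGR}), for each
$T>0$,
\begin{equation}\label{e:pD}
p_D(t,x,y)\asymp h_t(x)\,h_t(y)\,p(t,x,y),\qquad 0<t\le T,\ x,y\in D,
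\end{equation}
with constants depending only on $d,\alpha,T,R_0,\Lambda_0$.

We introduce two exit operators. The first uses $X^b$ and acts on $x$; the
second uses $X$ and acts on $y$:
\begin{align*}
HF(t,x,y)&:=\E_x\bigl[F(t-\tau^b,X^b_{\tau^b},y);\,\tau^b<t\bigr],\\
\wH F(t,x,y)&:=\E_y\bigl[F(t-\tau,x,X_\tau);\,\tau<t\bigr].
\end{align*}
By \eqref{e:Hunt}, \eqref{e:sym} and Lemma~\ref{L:basic}, on all of
$(0,\infty)\times\R^d\times\R^d$,
\begin{equation}\label{e:HH}
p^b_D=(I-H)p^b,\qquad p_D=(I-\wH)p,\qquad Hp^b\le p^b,\qquad \wH p\le p .
\end{equation}
For $x\in D$ we have $|x-X_\tau|\ge\delta_D(x)$. Hence, by \eqref{e:p},
$\nabla_xp(t-\tau,x,X_\tau)$ is bounded on $\{\tau<t\}$, locally uniformly in
$x\in D$, and we may differentiate under the expectation:
\begin{equation}\label{e:diff}
\nabla_xp_D=(I-\wH)\nabla_xp\qquad\text{for }x\in D .
\end{equation}
Put $q_D(t,x,y):=b(x)\cdot\nabla_xp_D(t,x,y)$ for $x\in D$, and
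$q_D(t,x,y):=0$ for $x\notin D$. Thus $q_D=(I-\wH)q$ for $x\in D$.

\section{Gradient and 3P estimates}\label{S:est}

In this section all constants depend only on $d,\alpha,R_0,\Lambda_0$.

\begin{lemma}\label{L:grad}
For $0<t\le1$ and $x,y\in D$,
\[
|\nabla_xp_D(t,x,y)|\le c\,\rho_t(x)^{-1}p_D(t,x,y).
\]
\end{lemma}

\begin{proof}
By \eqref{e:diff}, \eqref{e:p} and \eqref{e:HH}, for every $s>0$,
\begin{equation}\label{e:crude}
|\nabla_xp_D(s,x,z)|
\le\frac{c\,p(s,x,z)}{s^{1/\alpha}}+\frac{c\,\wH p(s,x,z)}{\delta_D(x)}
\le\frac{c\,p(s,x,z)}{\rho_s(x)} .
\end{equation}
In particular \eqref{e:CK}, with $b=0$, may be differentiated in $x\in D$
under the integral sign. Given $t$ and $x$, let $s:=\rho_t(x)^\alpha/2$. Then
$2s\le t$, $\rho_s(x)=s^{1/\alpha}$ and $h_{2s}(x)=1$. For $w\in D$ we use
\eqref{e:crude} and then both halves of \eqref{e:pD}:
\begin{align*}
|\nabla_xp_D(2s,x,w)|
&\le cs^{-1/\alpha}\int_Dp(s,x,z)\,p_D(s,z,w)\,dz\\
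&\le cs^{-1/\alpha}h_s(w)\,p(2s,x,w)
\le c\,\rho_t(x)^{-1}p_D(2s,x,w).
\end{align*}
If $2s=t$ this is the claim. Otherwise multiply by $p_D(t-2s,w,y)$ and
integrate over $w\in D$.
\end{proof}

Define
\[
k(s,x):=\frac{s^{1/2-1/\alpha}}{(s^{1/\alpha}+|x|)^{d+\alpha/2}},
\qquad s>0,\ x\in\R^d .
\]

\begin{lemma}\label{L:3P}
Let $s,u>0$, $t=s+u\le1$ and $r=s\wedge u$. For $x,y,z\in D$,
\begin{equation}\label{e:3P}
\frac{p_D(s,x,z)\,p_D(u,z,y)}{\rho_r(z)\,p_D(t,x,y)}
\le c\,\bigl(k(r,x-z)+k(r,z-y)\bigr).
\end{equation}
The same holds for all $x,y,z\in\R^d$ with $p$ in place of $p_D$ and
$r^{1/\alpha}$ in place of $\rho_r(z)$.
\end{lemma}

\begin{proof}
The statement is unchanged when $(s,x)$ and $(u,y)$ are interchanged, so let
$r=s\le u$. Put
\[
a_1:=s^{1/\alpha}+|x-z|,\qquad a_2:=u^{1/\alpha}+|z-y|,\qquad
a:=a_1\wedge a_2 .
\]
Since $a\ge s^{1/\alpha}+(|x-z|\wedge|z-y|)$, it is enough to bound the left
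side of \eqref{e:3P} by $cs^{1/2-1/\alpha}a^{-d-\alpha/2}$. From \eqref{e:p}
and $t^{1/\alpha}+|x-y|\le a_1+a_2\le2a_1a_2/a$ we get
\begin{equation}\label{e:free}
\frac{p(s,x,z)\,p(u,z,y)}{p(t,x,y)}\le c\,s\,a^{-d-\alpha}.
\end{equation}
As $a\ge s^{1/\alpha}$, this proves the assertion for $p$.

To handle the boundary factors, let
$\ell(w):=(\delta_D(w)\vee s^{1/\alpha})\wedge t^{1/\alpha}$. Then
\[
h_t(w)=h_s(w)\,\ell(w)^{\alpha/2}/\sqrt t ,
\]
because $\ell(w)=s^{1/\alpha}$ when $\delta_D(w)\le s^{1/\alpha}$, while
$h_s(w)=1$ and $\ell(w)=\rho_t(w)$ otherwise. The function $\ell$ is
$1$-Lipschitz and $s^{1/\alpha}\le\ell\le t^{1/\alpha}\le2a_2$. Hence
$\ell(z)/\ell(x)$ is at most $a_1s^{-1/\alpha}$ and at most
$2a_2s^{-1/\alpha}$. Also $h_u\le\sqrt2\,h_t$, and
$h_s(z)^2/\rho_s(z)=\rho_s(z)^{\alpha-1}/s\le s^{-1/\alpha}$ because
$\alpha>1$. Therefore
\[
\frac{h_s(x)h_s(z)\,h_u(z)h_u(y)}{\rho_s(z)\,h_t(x)h_t(y)}
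\le2\,\frac{h_s(z)^2}{\rho_s(z)}
\Bigl(\frac{\ell(z)}{\ell(x)}\Bigr)^{\alpha/2}
\le4\,s^{-1/\alpha-1/2}\,a^{\alpha/2}.
\]
Multiply this by \eqref{e:free} and use \eqref{e:pD}.
\end{proof}

\begin{prop}\label{P:small}
There is $C_1=C_1(d,\alpha,R_0,\Lambda_0)$ such that for $0<t\le1$,
\[
p*|q|\le C_1M(t^{1/\alpha})\,p\quad\text{on }\R^d\times\R^d,\qquad
p_D*|q_D|\le C_1M(t^{1/\alpha})\,p_D\quad\text{on }D\times D .
\]
\end{prop}

\begin{proof}
Apply \eqref{e:p} or Lemma~\ref{L:grad} to the gradient, and then
Lemma~\ref{L:3P} with $u=t-s$, noting that $\rho_u\ge\rho_{s\wedge u}$. This
bounds both $(p*|q|)/p$ and $(p_D*|q_D|)/p_D$ by
\begin{equation}\label{e:kato}
c\,\sup_{x\in\R^d}\int_{\R^d}|b(z)|\int_0^tk(s,x-z)\,ds\,dz .
\end{equation}
Let $R:=t^{1/\alpha}$. The integral $\int_0^\infty k(s,x)\,ds$ converges for
$x\ne0$, since $1/2-1/\alpha>-1$ and $d+1>\alpha$, and by scaling it equals
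$c|x|^{\alpha-1-d}$. So $B(x,R)$ contributes at most $cM(R)$ to
\eqref{e:kato}. For $j\ge0$, on the annulus $2^jR\le|z-x|<2^{j+1}R$ we have
\[
\int_0^tk(s,x-z)\,ds\le cR^{3\alpha/2-1}(2^jR)^{-d-\alpha/2}.
\]
This annulus is covered by at most $c2^{jd}$ balls of radius $R$, and the
integral of $|b|$ over each of them is at most $R^{d+1-\alpha}M(R)$. So it
contributes at most $c2^{-j\alpha/2}M(R)$. Now sum over $j$.
\end{proof}

\section{Small time heat kernel estimates}\label{S:small}

Choose $t_0=t_0(d,\alpha,R_0,\Lambda_0,M)\in(0,T_0\wedge1]$ with
$C_1M(t_0^{1/\alpha})\le1/3$. Until the last step of this section, time is
restricted to $(0,t_0]$. By Proposition~\ref{P:small},
\begin{equation}\label{e:third}
p*|q|\le\tfrac13\,p,\qquad p_D*|q_D|\le\tfrac13\,p_D .
\end{equation}
The first inequality gives $|p^b_k|\le3^{-k}p$. Summing over $k$, we obtain on
$\R^d\times\R^d$
\begin{equation}\label{e:Duh0}
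\tfrac12\,p\le p^b\le\tfrac32\,p,\qquad p^b=p+p^b*q .
\end{equation}

\begin{prop}\label{P:Duh}
On $(0,t_0]\times D\times D$,
\[
p^b_D=p_D+p^b_D*q_D\qquad\text{and}\qquad p*|q_D|\le\tfrac23\,p .
\]
\end{prop}

\begin{proof}
The operators $H$ and $\wH$ act on different space variables, and each shifts
time. By Fubini's theorem, for nonnegative kernels and in all absolutely
convergent cases,
\[
H\wH F=\wH HF,\qquad H(F*G)=(HF)*G,\qquad \wH(F*G)=F*(\wH G).
\]
The inequality follows at once from $|q_D|\le|q|+\wH|q|$, \eqref{e:third} and
\eqref{e:HH}:
\[
p*|q_D|\le p*|q|+\wH(p*|q|)\le\tfrac13\,(p+\wH p)\le\tfrac23\,p .
\]

For the identity, apply $(I-H)(I-\wH)$ to $p^b=p+p^b*q$. All the integrals
converge absolutely: the kernels $p^b$ and $p^b*|q|$ are bounded by multiples
of $p$, and by \eqref{e:HH} and \eqref{e:Duh0} we have $\wH p\le p$ and
$Hp\le2Hp^b\le3p$. For $x,y\in D$ the three terms become
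\begin{align*}
(I-\wH)(I-H)\,p^b&=p^b_D-\wH p^b_D=p^b_D,\\
(I-H)(I-\wH)\,p&=p_D-Hp_D=p_D,\\
(I-H)(I-\wH)(p^b*q)&=p^b_D*(I-\wH)q=p^b_D*q_D .
\end{align*}
In the first line $\wH p^b_D=0$, because $X_\tau\notin\overline D$
$\PP_y$-a.s.\ by \eqref{e:creep}, and $p^b_D(\cdot,x,w)=0$ for
$w\notin\overline D$. In the second line $Hp_D=0$, because
$X^b_{\tau^b}\notin D$, and $p_D(\cdot,w,y)=0$ for $w\notin D$. In the third
line we used \eqref{e:diff} and the fact that $p^b_D(s,x,\cdot)$ vanishes
almost everywhere outside $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
Let $v:=|p^b_D-p_D|$. On $(0,t_0]\times D\times D$,
Proposition~\ref{P:Duh} gives $v\le(p_D+v)*|q_D|$. Suppose that on this set
\begin{equation}\label{e:ind}
v\le\tfrac12\,p_D+\varepsilon p
\end{equation}
for some $\varepsilon>0$. Then, by \eqref{e:third} and
Proposition~\ref{P:Duh},
\[
v\le\tfrac32\,p_D*|q_D|+\varepsilon\,p*|q_D|
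\le\tfrac12\,p_D+\tfrac23\,\varepsilon p .
\]
Now \eqref{e:ind} holds with $\varepsilon=3/2$, since $p^b_D$ and $p_D$ both
lie between $0$ and $\frac32p$. By iteration it holds for every
$\varepsilon>0$, and so
\[
\tfrac12\,p_D\le p^b_D\le\tfrac32\,p_D
\qquad\text{on }(0,t_0]\times D\times D .
\]
Let $n:=\lceil T/t_0\rceil$. For $t\le T$, dividing $[0,t]$ into $n$ equal
parts and using \eqref{e:CK} for both kernels gives
$2^{-n}p_D\le p^b_D\le2^np_D$. By \eqref{e:pD} and \eqref{e:p},
$p_D\asymp f_D$ on $(0,T]\times D\times D$, which completes the proof.
\end{proof}

\section{Large time heat kernel estimates}\label{S:large}

Let $P_t$ be the operator on $L^2(D)$ with kernel $p^b_D(t,\cdot,\cdot)$.
These operators form a semigroup, and they are uniformly bounded for $t\le1$
because $p^b_D\le cp$. For $f\in C_c(D)$, right continuity of paths gives
$P_tf\to f$ boundedly and pointwise in $D$ as $t\downarrow0$. So the semigroup
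is strongly continuous. Let
\[
\omega:=\lim_{t\to\infty}t^{-1}\log\|P_t\|\in[-\infty,\infty)
\]
be its growth bound, and put
$\phi:=\delta_D^{\alpha/2}/\|\delta_D^{\alpha/2}\|_{L^2(D)}$.

\begin{lemma}\label{L:large}
The number $\omega$ is finite, and for each $T>0$ there is
$C_2=C_2(d,\alpha,T,D,M)$ such that for $t\ge T$ and $x,y\in D$,
\[
C_2^{-1}e^{\omega t}\phi(x)\phi(y)\le p^b_D(t,x,y)
\le C_2\,e^{\omega t}\phi(x)\phi(y).
\]
\end{lemma}

\begin{proof}
Let $\lm(t)$ and $\um(t)$ be the infimum and the supremum of
$p^b_D(t,x,y)/(\phi(x)\phi(y))$ over $D\times D$. Since $D$ is bounded,
Theorem~\ref{T:main}(i) shows that both lie between positive constants
depending only on $d,\alpha,t,D,M$. By \eqref{e:CK} and $\int_D\phi^2=1$,
\[
\lm(t)^n\phi(x)\phi(y)\le p^b_D(nt,x,y)\le\um(t)^n\phi(x)\phi(y),
\qquad n\ge1 .
\]
Hence $\lm(t)^n\le\|P_{nt}\|\le\um(t)^n$. Taking $n$th roots and letting
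$n\to\infty$, we get
\begin{equation}\label{e:CW}
\lm(t)\le e^{\omega t}\le\um(t),\qquad t>0 .
\end{equation}
For $t\ge T$, the factorization $P_t=P_{T/3}P_{t-2T/3}P_{T/3}$, which holds
pointwise for the kernels by \eqref{e:CK}, gives
\[
\lm(T/3)^2\langle\phi,P_{t-2T/3}\phi\rangle\le\lm(t)\le\um(t)
\le\um(T/3)^2\langle\phi,P_{t-2T/3}\phi\rangle .
\]
Thus $\um(t)\le C_2\,\lm(t)$ for any
$C_2\ge(\um(T/3)/\lm(T/3))^2$. Combined with \eqref{e:CW}, this yields
$C_2^{-1}e^{\omega t}\le\lm(t)\le\um(t)\le C_2e^{\omega t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
In view of Lemma~\ref{L:large}, it remains to check that
$\omega=\sup\operatorname{Re}\sigma(\sL^b|_D)$ and $\omega<0$. Every $\mu$
with $\operatorname{Re}\mu>\omega$ is in the resolvent set, and the resolvent
there is the Laplace transform of the semigroup
\cite[Theorem~II.1.10]{EN}. For real $\mu>\omega$, Lemma~\ref{L:large} gives
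\[
\bigl\langle\phi,(\mu-\sL^b|_D)^{-1}\phi\bigr\rangle
=\int_0^\infty e^{-\mu t}\langle\phi,P_t\phi\rangle\,dt
\ge C_2^{-1}\int_T^\infty e^{-(\mu-\omega)t}\,dt .
\]
This tends to infinity as $\mu\downarrow\omega$. So $\omega$ belongs to the
spectrum, and $\omega=-\lambda_0^{b,D}$.

Since $D$ is bounded, \eqref{e:BJ} and \eqref{e:p} imply
\[
\theta:=\sup_{x\in D}\PP_x(\tau^b>1)
\le1-\inf_{x\in D}\int_{D^c}p^b(1,x,y)\,dy<1 .
\]
By Lemma~\ref{L:large} and the Markov property, for $x\in D$ and integers
$n\ge T$,
\[
C_2^{-1}e^{\omega n}\phi(x)\int_D\phi(y)\,dy\le\PP_x(\tau^b>n)\le\theta^n .
\]
Letting $n\to\infty$ gives $e^\omega\le\theta<1$.
\end{proof}

\begin{remark}
In \cite[Section~8]{CKS12} the spectrum is taken in $L^2(D,h\,dx)$ for a
certain weight $h$ that is bounded between two positive constants on $D$. This
is $L^2(D)$ with an equivalent norm, so $\lambda_0^{b,D}$ is the same number
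there and here.
\end{remark}

\end{document}
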